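# Inner projections and a strict hierarchy of cones between sums of squares and nonnegative forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Hess and Kuhlmann used the lexicographic order to construct a chain of cones between the sums of squares and the nonnegative forms, and determined its strict inclusions. We strengthen this in two directions. First, we determine the strict inclusions for every chain of real inner projections of every irreducible totally real variety. Second, for every monomial order, we show that each strict inclusion survives lifting: the larger cone is not a projection of a slice of any product of earlier cones and positive semidefinite cones. We also show that, outside Hilbert's cases, the cone of nonnegative forms has no lift over positive semidefinite cones together with semialgebraic cones of smaller dimension.

## 1. Introduction

### 1.1. Previously known results

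Let $\Sigma_{n+1,2d}\subseteq\mathcal P_{n+1,2d}$ be the cones of sums of squares and of nonnegative forms of degree $2d$ in $x_0,\dots,x_n$. Hilbert proved that they coincide exactly when $n=1$, $d=1$ or $(n,d)=(2,2)$. These are the *Hilbert cases*.

List the monomials of degree $d$ lexicographically as $m_0,\dots,m_k$. Let $V_i\subseteq\mathbb P^k$ be the Zariski closure of the set of points whose first $n+i+1$ coordinates are $m_0(x),\dots,m_{n+i}(x)$ for some $x$. Let $C_i$ consist of the forms $q(m_0,\dots,m_k)$, where $q$ is a quadratic form nonnegative on $V_i(\mathbb R)$. Then
$$\Sigma_{n+1,2d}=C_0\subseteq C_1\subseteq\dots\subseteq C_{k-n}=\mathcal P_{n+1,2d}.$$

Goel, Hess and Kuhlmann [GHK1] introduced this chain and found its strict inclusions for $d=2,3$. The best results I know of are in their sequel [GHK2]. In every non-Hilbert case:

* $C_{i-1}\ne C_i$ exactly when $i\ge n+1$ (for $n\ge3$) or $i\ge4$ (for $n=2$).
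* No $C_i$ other than $\Sigma_{n+1,2d}$ is a spectrahedral shadow. This extends Scheiderer's theorem [Sch] for $\mathcal P_{n+1,2d}$.

In [GHK3] they show that the $C_i$ are closed and ask for generalizations to other toric varieties.

For general varieties, Blekherman, Smith and Velasco [BSV] decided when all nonnegative quadrics are sums of squares. Averkov [Av] and Saunderson [Sa] gave obstructions to lifts over products of small cones. Those obstructions also apply to large positive semidefinite (PSD) cones, so they cannot exclude lifts with PSD factors of arbitrary size.

### 1.2. New results for arbitrary varieties

A *variety* $X\subseteq\mathbb P^k$ is always irreducible, nondegenerate and defined over $\mathbb R$, with Zariski dense real points. It has *minimal degree* if $\deg X=\operatorname{codim}X+1$.

Let $R$ be its real homogeneous coordinate ring. Let $\Sigma_X\subseteq P_X\subseteq R_2$ be the cones of sums of squares and of quadrics nonnegative on $X(\mathbb R)$. For a space $U$ of forms or polynomials, $U^2$ is the span of all products of two elements of $U$.

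**Theorem A.** *Let $p\in X(\mathbb R)$, and let $U_p\subset R_1$ be the space of linear forms vanishing at $p$. Then*
$$P_X=\Sigma_X+(P_X\cap U_p^2)$$
*if and only if $X$ has minimal degree or is a cone with vertex $p$.*

Choose real coordinates $z_0,\dots,z_k$. Let $X_j\subseteq\mathbb P^j$ be the closure of the projection of $X$ to $z_0,\dots,z_j$, and let $W_j\subseteq\mathbb P^k$ be the cone over $X_j$. Thus $\mathbb P^k=W_0\supseteq\dots\supseteq W_k=X$.

Call this flag *inner* if $e_j=(0:\dots:0:1)$ lies on $X_j$ for all $j\geq 1$. In other words, each step projects from a real point of the current variety. Let $C(W_j)\subseteq R_2$ consist of the restrictions to $X$ of the quadrics nonnegative on $W_j(\mathbb R)$.

**Theorem B.**

1. *For every inner flag of every variety $X$, we have $C(W_{j-1})=C(W_j)$ if and only if $W_{j-1}=W_j$ or $W_j$ has minimal degree.*
2. *If $X$ does not have minimal degree, some inner flag gives $\operatorname{codim}X$ strict inclusions between $\Sigma_X$ and $P_X$. No chain of irreducible varieties containing $X$ gives more.*

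Every monomial order gives an inner flag of the Veronese variety, so part 1 contains the classification of [GHK1, GHK2] (see Remark 6.2). Part 2 gives $k-n$ strict inclusions. The lexicographic chain has $k-2n$ if $n\ge3$, and $k-5$ if $n=2$.

### 1.3. New results on lifts

A set $T$ is *representable over* a family $\mathcal F$ of convex cones if
$$T=\pi\bigl(E\cap(K_1\times\dots\times K_s)\bigr),\tag{1}$$
where $E$ is an affine subspace, $\pi$ is an affine map, and each $K_i$ belongs to $\mathcal F$ or is a PSD cone of any size. Repetitions are allowed. Representability is transitive, and it is preserved by sums, linear sections and linear images. The sets representable over the empty family are the spectrahedral shadows.

Fix any monomial order with $x_0\succ\dots\succ x_n$, and list the monomials of degree $d$ as $m_0\succ\dots\succ m_k$. Now set $x_0=1$, so that forms become polynomials in $x_1,\dots,x_n$. Put $U_j=\operatorname{span}(m_0,\dots,m_j)$.

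Let $D_j$ consist of all $q(m_0,\dots,m_k)$, where $q$ is a quadratic form nonnegative at all real points
$$(m_0(x),\dots,m_j(x),z_{j+1},\dots,z_k),\qquad x\in\mathbb R^n.$$
For the lexicographic order, [GHK2, Theorem A] states that $D_{n+i}=C_i$.

Let $j_0$ be the least $j$ such that $U_j$ contains $x_2^2$ and at least one of $x_1^3$, $x_1x_3$. In the Hilbert cases there is no such $j$, and we put $j_0=\infty$.

**Theorem C.**

1. *If $j<j_0$, then $D_j=\Sigma_{n+1,2d}$. If $\deg m_j=1$, then $D_j=D_{j-1}$.*
2. *Suppose $j\ge j_0$ and $\deg m_j\ge2$. Let $r$ be the largest index such that $x_r$ divides a monomial of degree at least $2$ in $U_j$. Then no set $T$ with $D_j\subseteq T\subseteq\mathcal P_{n+1,2d}$ is representable over*
$$\{D_0,\dots,D_{j-1}\}\cup\{\mathcal P_{r,2e}:e\ge1\}.$$

For the lexicographic order in a non-Hilbert case, $j_0=2n+1$ if $n\ge3$, $j_0=6$ if $n=2$, and $r=n$. So at every strict step of the original chain, **$C_i$ has no lift over all earlier cones, all PSD cones and all cones of nonnegative forms in fewer variables, taken together.** Both the strict inclusions and the non-shadow theorem of [GHK2] are special cases.

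**Theorem D.** *In a non-Hilbert case, $\mathcal P_{n+1,2d}$ is not representable over the family consisting of all closed convex semialgebraic cones of dimension less than $\binom{n+2d}{n}$ and all cones $\mathcal P_{n,2e}$, $e\ge1$.*

The bound is sharp, since it is the dimension of $\mathcal P_{n+1,2d}$. In particular, the Helton–Nie conjecture, disproved in [Sch], cannot be repaired by adding closed convex semialgebraic cones of bounded dimension to the PSD cones.

**Credit for methods.** Section 4 starts from the factorization argument of Gouveia, Parrilo and Thomas [GPT]. Studying a semidefinite lift by rescaling at a general point is Scheiderer's idea [Sch], and the use of semialgebraic choice follows Fawzi [Fa]. What is new in that section is the control of the factors that are not PSD cones.

## 2. Tools

We use conic duality, standard semialgebraic geometry [BCR], and the following published results.

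* **[BSV, Theorem 1.1 and Lemma 2.1].** The cone $\Sigma_X$ is closed. It equals $P_X$ if and only if $X$ has minimal degree.
* **Bertini [La, Theorem 3.3.1].** Suppose a morphism from an irreducible complex quasi-projective variety to a projective space has image of dimension $\nu$. Then the preimage of a general linear space of codimension less than $\nu$ is irreducible.
* **[CL].** The form $Q(w,x,y,z)=w^4+x^2y^2+y^2z^2+z^2x^2-4wxyz$ spans an extreme ray of $\mathcal P_{4,4}$ and is not a sum of squares. Motzkin's polynomial $x^6+y^2+y^4-3x^2y^2$ is also nonnegative and not a sum of squares.
* **[CLR, §7].** A nonnegative polynomial of total degree at most $2$ in $x_2,\dots,x_n$, and of any degree in $x_1$, is a sum of squares.

For a space $L$ of polynomials, $P(L)$ denotes its cone of globally nonnegative elements. We write $\Sigma$ for the closed cone of sums of squares of degree at most $2d$ in the variables under consideration.

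**Lemma 2.1.** *Let $S\subseteq\mathbb R^a$ span $\mathbb R^a$. A quadratic form $q(u,w)$ is nonnegative on $S\times\mathbb R^b$ if and only if it is a sum of squares of linear forms plus a quadratic form $q'(u)$ nonnegative on $S$.*

*Proof.* Sufficiency is clear. For necessity, induction reduces us to $b=1$. Write $q=\alpha w^2+2w\ell(u)+q_0(u)$. Then $\alpha\ge0$. If $\alpha>0$, complete the square. If $\alpha=0$, then $\ell$ vanishes on $S$, so $\ell=0$. ∎

The coordinate ring of $X_j$ is the subring of $R$ generated by $z_0,\dots,z_j$. The lemma therefore gives
$$C(W_j)=\Sigma_X+P_{X_j},\qquad D_j=\Sigma+P(U_j^2).\tag{2}$$

## 3. Inner projections

For a closed set $S\subseteq X(\mathbb R)$, let $P_S\subseteq R_2$ be the cone of quadrics nonnegative on $S$. We represent real projective points by unit vectors and write $\operatorname{ev}_x\in R_2^*$ for evaluation at $x$.

**Proposition 3.1.** *Let $p\in X(\mathbb R)$. Suppose that $X$ is neither of minimal degree nor a cone with vertex $p$. Let $S\subseteq X(\mathbb R)$ be closed and contain a nonempty Euclidean open set of smooth real points. Then some quadric strictly positive on $S$ does not belong to $\Sigma_X+(P_S\cap U_p^2)$.*

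*Proof.* Put $G=P_S\cap U_p^2$. Suppose that every quadric strictly positive on $S$ lies in $\Sigma_X+G$.

**Step 1: $X$ is a curve.** The dual cone $K=P_S^*$ is the conic hull of the $\operatorname{ev}_x$ with $x\in S$. This hull is closed because it has a compact base. Strictly positive quadrics are dense in $P_S$, so our assumption gives
$$K=\Sigma_X^*\cap G^*.\tag{3}$$

Call $\lambda\in R_2^*$ *positive definite* if $\lambda(\ell^2)>0$ for all nonzero $\ell\in R_1$. Since $S$ spans the ambient space, $K$ contains a positive definite functional. By [BSV], $\Sigma_X^*\setminus K$ is nonempty. A segment from the former functional to a point of this set meets the boundary of $K$ at a positive definite functional $\lambda$.

This $\lambda$ is interior to $\Sigma_X^*$. By (3) it lies on the boundary of $G^*$. Hence there is a nonzero $q\in G$ with $\lambda(q)=0$. As $X$ is an irreducible curve, $q$ has finitely many zeros on $X$. Let $y_1,\dots,y_s$ be its zeros in $S\setminus\{p\}$.

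The Zariski tangent space at $p$ of the affine cone over $X$ has dimension at least $2$. Choose a real vector $v\notin\mathbb Rp$ in it. Then
$$\delta(f)=\frac{d}{du}\Big|_{u=0}f(p+uv)$$
is a well-defined functional on $R_2$. Choose $c>0$ such that $\lambda(\ell^2)\ge\ell(v)^2/c$ for all $\ell\in R_1$. For $t\in\mathbb R$ put
$$\lambda_t=\lambda+t\delta+ct^2\operatorname{ev}_p .$$
Then
$$\lambda_t(\ell^2)=\lambda(\ell^2)+2t\,\ell(p)\ell(v)+ct^2\ell(p)^2\ge0,$$
and $\lambda_t$ agrees with $\lambda$ on $U_p^2$. By (3), $\lambda_t\in K$. Since $\lambda_t(q)=0$, we can write
$$\lambda_t=a_0(t)\operatorname{ev}_p+\sum_{i=1}^s a_i(t)\operatorname{ev}_{y_i},\qquad a_i(t)\ge0.$$

Let $\rho$ be the sum of the squares of a basis of $U_p$. Then $\rho(y_i)>0$ and $\lambda_t(\rho)=\lambda(\rho)$. So $a_1(t),\dots,a_s(t)$ are bounded independently of $t$.

Choose $\ell\in U_p$ with $\ell(v)=1$, and $z\in R_1$ with $z(p)=1$. Then
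$$\lambda(z\ell)+t=\lambda_t(z\ell)=\sum_{i=1}^s a_i(t)\,z(y_i)\ell(y_i).$$
The right side is bounded in $t$ and the left side is not. This is a contradiction.

**Step 2: $\nu=\dim X\ge2$.** Since $X$ is not a cone with vertex $p$, projection from $p$ is generically finite on $X$. Let $\Lambda$ be a general linear space of codimension $\nu-1$ through $p$. By Bertini's theorem, $(X\setminus\{p\})\cap\Lambda$ is an irreducible curve. Every component of $X\cap\Lambda$ has positive dimension. Hence $Y=X\cap\Lambda$, with its reduced structure, is an irreducible curve containing $p$.

The projection is an immersion at some point of the given open subset of $S$. So the real spaces $\Lambda\ni p$ that meet this subset transversally at some point contain a nonempty Euclidean open set. We may therefore take our general $\Lambda$ to be one of them.

Then $S\cap Y$ contains an arc of smooth real points of $Y$. The intersection has multiplicity one along $Y$, so $\deg Y=\deg X$. The codimension of $Y$ in its linear span is at most $\operatorname{codim}X$. Thus $Y$ is not of minimal degree in its span.

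Let $f$ be any quadratic form strictly positive on $S\cap Y$, and let $h_1,\dots,h_{\nu-1}$ be linear equations of $\Lambda$. By compactness, $f+M\sum h_i^2$ is strictly positive on $S$ for large $M$. It therefore lies in $\Sigma_X+G$. Restricting to $Y$ gives
$$f|_Y\in\Sigma_Y+\bigl(P_{S\cap Y}\cap (U_p|_Y)^2\bigr).$$
This contradicts Step 1. ∎

**Proof of Theorem A.** If $X$ has minimal degree, use [BSV]. If $X$ is a cone with vertex $p$, use Lemma 2.1. In all other cases, apply Proposition 3.1 with $S=X(\mathbb R)$. ∎

**Proof of Theorem B.** (1) The variety $W_j$ has minimal degree exactly when $X_j$ does. In that case (2) and [BSV] give $C(W_j)=\Sigma_X$, hence also $C(W_{j-1})=\Sigma_X$. This proves sufficiency.

Conversely, suppose $C(W_{j-1})=C(W_j)$, and let $f\in P_{X_j}$. By (2),
$$f=\sum_i h_i^2+g,\qquad h_i\in R_1,\quad g\in P_{X_{j-1}}.$$
Suppose that the largest index $l$ of a coordinate occurring in the $h_i$ exceeds $j$. The identity holds on $X_l$, so we may evaluate it at $e_l\in X_l$. This gives $\sum h_i(e_l)^2=0$, contrary to the choice of $l$.

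Hence $P_{X_j}=\Sigma_{X_j}+P_{X_{j-1}}$. Moreover $P_{X_{j-1}}\subseteq P_{X_j}\cap U_{e_j}^2$. By Theorem A, $X_j$ has minimal degree or is a cone with vertex $e_j$. The latter means $W_{j-1}=W_j$.

(2) Project successively from general real points. In codimension at least $2$, projection from a general point of a variety is birational and lowers the degree by one. This is a standard consequence of the general position theorem [ACGH, III.1].

So $\deg X_j-\operatorname{codim}X_j$ is constant for $\dim X<j\le k$, and none of these $X_j$ has minimal degree. A general point of a nonlinear variety is not a vertex. By part 1, all these $\operatorname{codim}X$ steps are strict. Maximality holds because every strict inclusion of irreducible varieties changes the dimension. ∎

## 4. From lifts to sums

In this section $x=(x_1,\dots,x_r)$. For a space $L$ of polynomials and $A\in GL_r(\mathbb R)$, write $L\circ A=\{g(Ax):g\in L\}$. Put
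$$H=\mathbb R[x_1,\dots,x_{r-1}]_{\le2d}.$$

Let $\mathcal W$ be a finite-dimensional space of analytic functions on an open ball around $\xi\in\mathbb R^r$. The *initial form* of a nonzero $a\in\mathcal W$ is the lowest nonzero homogeneous part of the Taylor series of $a(\xi+y)$. Let $\operatorname{in}\mathcal W$ be the span of these initial forms.

**Lemma 4.1.** *We have $\dim\operatorname{in}\mathcal W=\dim\mathcal W$. Suppose that $\varepsilon_\nu\downarrow0$, that $a_\nu\in\mathcal W$, and that the functions $a_\nu(\xi+\varepsilon_\nu y)$ are uniformly bounded on the unit ball. Then a subsequence of these functions converges pointwise on $\mathbb R^r$ to an element of $\operatorname{in}\mathcal W$.*

*Proof.* Choose a basis $w_i$ of $\mathcal W$ adapted to the filtration by order of vanishing at $\xi$. Let $d_i$ be the orders and $w_i^0$ the initial forms. The $w_i^0$ form a basis of $\operatorname{in}\mathcal W$, and
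$$\varepsilon^{-d_i}w_i(\xi+\varepsilon y)\longrightarrow w_i^0(y)$$
uniformly on compact sets. The limits are linearly independent. Hence the coefficients of $a_\nu(\xi+\varepsilon_\nu y)$ in the rescaled bases are bounded. Pass to a subsequence on which they converge. ∎

**Proposition 4.2.** *Let $\emptyset\neq T\subseteq P(\mathbb R[x]_{\le2d})$ have a representation (1) with closed convex semialgebraic cones $K_i$. Then there are finitely many subspaces $L_\mu\subseteq\mathbb R[x]_{\le2d}$, each attached to a factor $K_i$ that is not a PSD cone, with the following properties.*

1. *If $f((x-\xi)/\varepsilon)\in T$ for all $\xi\in\mathbb R^r$ and $\varepsilon>0$, then $f\in\Sigma+\sum_\mu P(L_\mu)$.*
2. *If $L_\mu$ is attached to $K_i$, then $\dim L_\mu\le\dim K_i$.*
3. *Suppose $L_\mu$ is attached to $K_i=P(L)$, where $L\subseteq\mathbb R[x]$ is finite-dimensional, translation invariant and spanned by homogeneous polynomials. Then, for some $A\in GL_r(\mathbb R)$, either $L_\mu\subseteq L\circ A$ or $L_\mu\subseteq H\circ A$.*

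*Proof.* **Factorization.** Let $F=\prod F_i$ be the smallest face of $\prod K_i$ containing $E\cap\prod K_i$. Then $E$ meets the relative interior of $F$. We take the dual cone $F_i^*$ inside $(\operatorname{span}F_i)^*$.

For fixed $x$, the affine function $z\mapsto\pi(z)(x)$ is nonnegative on $E\cap F$. Strong conic duality gives $c(x)\ge0$ and $\lambda_i(x)\in F_i^*$ such that
$$\pi(z)(x)=c(x)+\sum_i\langle\lambda_i(x),z_i\rangle\qquad\text{for all }z\in E\cap F.\tag{4}$$
By semialgebraic choice, we may take $c$ and the $\lambda_i$ semialgebraic. We treat the terms of (4) according to the type of factor.

*PSD factors.* A face of a PSD cone is isomorphic to a PSD cone, and
$$\langle\lambda_i(x),z_i\rangle=\|\lambda_i(x)^{1/2}z_i^{1/2}\|^2$$
in the Frobenius norm. So $c(x)$ and all PSD terms together are a sum of a fixed number of squares from a fixed finite-dimensional space $\mathcal W_0$ of semialgebraic functions.

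*Factors $P(L)$ as in part 3.* Here $F_i=P(L')$ with $L'=\operatorname{span}F_i\subseteq L$. We may assume $L'\ne0$. Choose $g_0$ in the relative interior of $F_i$ and put
$$Z=\{\operatorname{ev}_y/g_0(y):y\in\mathbb R^r,\ g_0(y)>0\}\subseteq(L')^*.$$
Every element of $L'$ is bounded in absolute value by a multiple of $g_0$. Thus $Z$ is a bounded semialgebraic set of dimension at most $r$.

The set $\{g_0>0\}$ is dense in $\mathbb R^r$, and $\overline Z$ is a compact subset of the hyperplane $\langle\cdot,g_0\rangle=1$. Hence $F_i^*$ is the conic hull of $\overline Z$. By Carathéodory's theorem and semialgebraic choice, $\lambda_i$ is a finite sum
$$\lambda_i(x)=\sum_\mu w_\mu(x)\varphi_\mu(x),\qquad w_\mu(x)\ge0,\quad\varphi_\mu(x)\in\overline Z,$$
with $w_\mu$ and $\varphi_\mu$ semialgebraic. Attach to $K_i$ the function spaces
$$\mathcal W_\mu=\{w_\mu\langle\varphi_\mu,g\rangle:g\in L'\}.$$

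*Other factors.* Attach the single space $\mathcal W_\mu=\{\langle\lambda_i,z\rangle:z\in\operatorname{span}F_i\}$.

Every $f\in T$ now has an expression
$$f=\sum_{l=1}^N h_l^2+\sum_\mu a_\mu,\qquad h_l\in\mathcal W_0,\quad 0\le a_\mu\in\mathcal W_\mu,\tag{5}$$
with $N$ independent of $f$.

**A general point.** Semialgebraic maps are analytic on dense open semialgebraic sets. So there is an open ball $\Omega$ on which all the chosen maps are analytic and the following hold.

* Each $w_\mu$ is positive or identically zero. We discard the zero ones.
* Each $\varphi_\mu$ has constant rank.
* Either $\varphi_\mu(\Omega)\subseteq\overline Z\setminus Z$, or $\varphi_\mu=\operatorname{ev}_{\psi_\mu}/g_0(\psi_\mu)$ for an analytic map $\psi_\mu:\Omega\to\mathbb R^r$.

The last condition uses semialgebraic choice once more. Fix $\xi\in\Omega$, restrict all functions to $\Omega$, and define
$$L_\mu=\operatorname{in}\mathcal W_\mu\cap\mathbb R[x]_{\le2d}.$$
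Part 2 follows from Lemma 4.1.

**Part 3.** Suppose $\varphi_\mu$ has rank $r$. Since $\dim(\overline Z\setminus Z)<r$, the map $\psi_\mu$ exists, and $A=d\psi_\mu(\xi)$ is invertible. Each element of $\mathcal W_\mu$ is a positive analytic function times $g\circ\psi_\mu$ for some $g\in L$. Its initial form is a multiple of $g^0(Ay)$, where $g^0$ is the lowest homogeneous part of $g(\psi_\mu(\xi)+y)$. The hypotheses on $L$ give $g^0\in L$. Hence $L_\mu\subseteq L\circ A$.

Suppose instead that $\varphi_\mu$ has rank less than $r$. By the constant rank theorem, there are analytic coordinates $\kappa_1,\dots,\kappa_r$ centred at $\xi$ such that $\varphi_\mu$ does not depend on $\kappa_r$. Put $A=d\kappa(\xi)$. All initial forms of $\mathcal W_\mu$ are polynomials in the first $r-1$ entries of $Ay$. Hence $L_\mu\subseteq H\circ A$.

**Part 1.** Apply (5) to $f((x-\xi)/\varepsilon)$ and substitute $x=\xi+\varepsilon y$:
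$$f(y)=\sum_{l=1}^N h_{l,\varepsilon}(\xi+\varepsilon y)^2+\sum_\mu a_{\mu,\varepsilon}(\xi+\varepsilon y).$$
Every summand lies between $0$ and $f(y)$. Lemma 4.1 lets us pass to the limit along a sequence $\varepsilon\to0$. We obtain $f=\sum h_l^2+\sum a_\mu$, with polynomials $h_l$ and nonnegative $a_\mu\in\operatorname{in}\mathcal W_\mu$. Each summand still lies between $0$ and $f$, so it has degree at most $2d$. ∎

The next lemma removes the matrices $A$. It is a concrete form of the Borel fixed point argument. Let $B\subset GL_r(\mathbb R)$ be the group of lower triangular matrices, acting on polynomials by substitution.

**Lemma 4.3.** *Let a set $K$ and finitely many subspaces $L_\mu$ of $\mathbb R[x]_{\le2d}$ be $B$-invariant. If $K\subseteq\Sigma+\sum_\mu P(L_\mu\circ A_\mu)$ for some $A_\mu\in GL_r(\mathbb R)$, then $K\subseteq\Sigma+\sum_\mu P(L_\mu)$.*

*Proof.* For a general matrix $M$, the matrices $M$ and $A_\mu M$ all have nonzero leading principal minors. Their LU factorizations give $b,b_\mu\in B$ and upper unitriangular matrices $N_\mu$ such that $A_\mu b=b_\mu N_\mu$.

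Let $\Delta=\operatorname{diag}(\varepsilon,\varepsilon^2,\dots,\varepsilon^r)$. Substitute $b\Delta x$ for $x$ in the assumed inclusion. Since $A_\mu b\Delta=(b_\mu\Delta)(\Delta^{-1}N_\mu\Delta)$, invariance gives
$$K\subseteq\Sigma+\sum_\mu P\bigl(L_\mu\circ(\Delta^{-1}N_\mu\Delta)\bigr).$$
As $\varepsilon\to0$, the matrices $\Delta^{-1}N_\mu\Delta$ tend to the identity. For fixed $f\in K$, all summands lie between $0$ and $f$, so they stay in a compact set of polynomials. A convergent subsequence gives the required decomposition. ∎

## 5. Proof of Theorem D

Suppose such a representation exists. Set $x_0=1$ and apply Proposition 4.2 with $r=n$, identifying $\mathcal P_{n,2e}$ with $P(\mathbb R[x_1,\dots,x_{n-1}]_{\le2e})$. After homogenizing, we obtain
$$\mathcal P_{n+1,2d}=\Sigma+\sum_\mu P(L_\mu).$$
By parts 2 and 3 of the proposition, each $L_\mu$ is a proper subspace of the space of forms of degree $2d$.

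The cone $\mathcal P_{n+1,2d}$ is closed, pointed and different from $\Sigma$. So it has an extreme ray spanned by some $f\notin\Sigma$. For every $A\in GL_{n+1}(\mathbb R)$, the form $f\circ A$ also spans an extreme ray outside $\Sigma$. It must therefore lie in one of the $L_\mu$.

The conditions $f\circ A\in L_\mu$ are algebraic in $A$, and finitely many proper algebraic subsets cannot cover $GL_{n+1}(\mathbb R)$. Hence a single $L_\mu$ contains the whole orbit of $f$. But the forms of degree $2d$ are an irreducible representation of $GL_{n+1}(\mathbb R)$, so this orbit spans them. This is a contradiction. ∎

## 6. Proof of Theorem C

We use three elementary facts.

**Stability.** Replacing a factor $x_i$ of a monomial by $1$, or by $x_l$ with $l<i$, gives an earlier monomial in the list $m_0,\dots,m_k$. Hence each $U_j$ is invariant under translations and lower triangular substitutions.

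**Weights.** On the finitely many homogeneous exponents $\alpha_0,\dots,\alpha_k$, a monomial order is induced by a weight vector $w$, so that $w\cdot\alpha_0>\dots>w\cdot\alpha_k$. Along the curve $(s^{w_0},\dots,s^{w_n})$ with $s\downarrow0$, we have $m_l/m_j\to0$ for all $l<j$. In particular, the associated flag of the Veronese variety is inner.

**Newton polytopes.** If Laurent polynomials satisfy $0\le g\le f$ on the positive orthant, then the Newton polytope of $g$ lies in that of $f$. Otherwise $g$ would outgrow $f$ along a suitable monomial curve.

### 6.1. Part 1

Suppose $m_j=x_i$. By stability, $x_i$ occurs in no earlier monomial. Lemma 2.1 and (2) give $D_j=D_{j-1}$.

Now let $j<j_0$. If $x_2^2\notin U_j$, then by stability every monomial of $U_j$ has degree at most $1$ in $x_2,\dots,x_n$. So $P(U_j^2)\subseteq\Sigma$ by [CLR].

Otherwise $x_1^3,x_1x_3\notin U_j$. By stability, the only monomials of degree at least $2$ in $U_j$ are $x_1^2,x_1x_2,x_2^2$. Lemma 2.1 and Hilbert's theorem on ternary quartics give
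$$P(U_j^2)\subseteq\Sigma+P(\mathbb R[x_1,x_2]_{\le4})=\Sigma .$$

### 6.2. A separation statement

Assume the hypotheses of part 2. Then $r\ge2$. Put
$$p=m_j,\qquad V=U_j\cap\mathbb R[x_1,\dots,x_r],\qquad U=U_{j-1}\cap\mathbb R[x_1,\dots,x_r].$$
Then $V=U\oplus\mathbb Rp$. By stability, $1,x_1,\dots,x_r\in U$ and $x_1x_r\in V$. Since the order is multiplicative, $p^2$ is not the product of a monomial of $U$ and a monomial of $V$.

**Proposition 6.1.** $P(V^2)\not\subseteq\Sigma+P(U^2)+P(H)$.

*Proof.* **Case I: $r=2$ or $x_r\mid p$.** Suppose the inclusion holds. Write $f\in P(V^2)$ as
$$f=\sum h_i^2+g+g',\qquad g\in P(U^2),\quad g'\in P(H).$$
If $r=2$, then $g'$ is univariate, and we absorb it into the sum of squares.

The exponents of each $h_i$ lie in the convex hull of the exponents of $V$. The description by weights then shows that $h_i\in V$. If $x_r\mid p$, it follows that $g'\in V^2\cap H\subseteq U^2$. In both cases,
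$$P(V^2)=\{\text{sums of squares of elements of }V\}+P(U^2).\tag{6}$$

Let $X$ be the projective variety parametrized by the monomials $m\in V$, with coordinates $z_m$. Its chart $z_{\mathbf 1}\ne0$, where $\mathbf 1$ is the constant monomial, is the graph of a polynomial map on affine $r$-space. Let $S$ be the Euclidean closure of the real points of this chart. Then $R_2=V^2$ and $P_S=P(V^2)$.

By the weight argument, the coordinate point $e_p$ lies in $S$. The linear forms vanishing there form the space $U$. Since $1,x_1,\dots,x_r\in U$, projection from $e_p$ is birational. So $X$ is not a cone with vertex $e_p$.

We check that $X$ is not of minimal degree. According as $x_1x_3\in V$ or $x_1^3\in V$, consider
$$z_{x_2^2}^2+z_{x_1}^2+z_{x_3}^2+z_{x_1x_3}^2-4z_{x_2}z_{x_1x_3}
\qquad\text{or}\qquad
z_{x_1^3}^2+z_{x_2}^2+z_{x_2^2}^2-3z_{x_1x_2}^2 .$$
On the chart these are $Q(x_2,1,x_1,x_3)$ and Motzkin's polynomial, which are nonnegative and not sums of squares. Off the chart their last terms vanish, by the respective relations
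$$z_{x_2}^2=z_{\mathbf 1}z_{x_2^2},\qquad z_{x_1x_2}^6=z_{\mathbf 1}\,z_{x_1^3}^2\,z_{x_2^2}^3 .$$
Thus $P_X\ne\Sigma_X$, and by [BSV] $X$ is not of minimal degree. Now (6) contradicts Proposition 3.1.

**Case II: $r\ge3$ and $x_r\nmid p$.** Write $x=x_1$ and $t=x_r$. Then $t,xt\in U$.

Call a nonnegative Laurent polynomial $f$ *rigid* if it is not a sum of squares and every Laurent polynomial $g$ with $0\le g\le f$ on $(\mathbb R^*)^r$ is a scalar multiple of $f$. When $f$ is a polynomial, the Newton polytope fact shows that only polynomials in the same variables, of no larger degree, need be considered. Hence, by [CL],
$$F_1(x,y,z)=Q(1,x,y,z)=1+x^2y^2+x^2z^2+y^2z^2-4xyz,$$
$$F_2(x,y,z)=Q(y,1,x,z)=y^4+x^2+z^2+x^2z^2-4xyz$$
are rigid. Rigidity is preserved by multiplication by the square of a monomial and by invertible monomial substitutions. For polynomials it is also preserved by polynomial automorphisms.

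A rigid element of $\Sigma+P(U^2)+P(H)$ must lie in $U^2$ or in $H$. Since $\deg p\ge2$, at least one of the following three cases occurs. The memberships in $U$ stated below follow from stability and from $x_2^2\in V$.

*(a) $x\mid p$.* Put $y=x_2$ and $z=t+p/x$. The substitution $t\mapsto z$ is a polynomial automorphism, so
$$f=F_2(x,y,z)=(y^2)^2+x^2+z^2+(xt+p)^2-4y(xt+p)$$
is rigid. As $x,y,y^2,z,xt\in U$, we have $f\in V^2$, and $p^2$ has coefficient $1$ in $f$. Thus $f\notin U^2$. Also $f\notin H$, since $f$ involves $t$.

*(b) $y^2\mid p$, where $y=x_i$ and $2\le i<r$.* Put $m=p/y^2$. Then
$$f=m^2F_2(x,y,t/m)=p^2+(mx)^2+t^2+(xt)^2-4(mxy)t$$
is rigid. As $mx,mxy\in U$, it lies in $V^2$ but in neither $U^2$ nor $H$.

*(c) $yz\mid p$, where $y=x_i$, $z=x_l$ and $2\le i<l<r$.* Put $m=p/(yz)$ and
$$a=m^2F_1(x,y,z)=m^2+(mxy)^2+(mxz)^2+p^2-4(mx)p .$$
Here $m,mx,mxy,mxz\in U$. So $a$ is rigid and lies in $V^2\setminus U^2$. Put $b=m(x-yz)\in V$ and
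$$f=a+2tb+t^2(1+x^2)\in V^2 .$$
Expansion gives
$$(1+x^2)f=\bigl((1+x^2)t+b\bigr)^2+m^2\bigl[(1-xyz)^2+(xy-x^2z)^2+(xz-x^2y)^2\bigr],$$
so $f\ge0$.

Suppose $f=\sigma+g+g'$ with $\sigma\in\Sigma$, $g\in P(U^2)$ and $g'\in P(H)$. Set $t=0$. By rigidity, $\sigma|_{t=0}$ and $g|_{t=0}$ are multiples of $a$. Since $a\notin\Sigma$ and $a\notin U^2$, both are zero.

A nonnegative polynomial vanishing on $t=0$ has no term linear in $t$. So $\sigma$ and $g$ have no such term, and neither does $g'$. This contradicts $b\ne0$. ∎

### 6.3. Part 2

Suppose $T$ is representable as in the statement.

The monomials of $U_j$ outside $V$ are single variables $x_i$ with $i>r$. By Lemma 2.1 and (2), for every $l<j$,
$$D_l=\Sigma+P\bigl((U_l\cap\mathbb R[x_1,\dots,x_r])^2\bigr).$$
The first summand is a spectrahedral shadow and the second is a linear section of $P(U^2)$. So $T$ is representable over $P(U^2)$ and the cones $P(\mathbb R[x_1,\dots,x_{r-1}]_{\le2e})$. The same holds for the image $T'$ of $T$ under the substitution $x_{r+1}=\dots=x_n=0$.

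The set $T'$ consists of nonnegative polynomials and contains $P(V^2)$, which is invariant under translations and dilations. Proposition 4.2 gives
$$P(V^2)\subseteq\Sigma+\sum_\mu P(L_\mu\circ A_\mu),\qquad L_\mu\in\{U^2,H\},\quad A_\mu\in GL_r(\mathbb R).$$
The sets $P(V^2)$, $U^2$ and $H$ are $B$-invariant. By Lemma 4.3,
$$P(V^2)\subseteq\Sigma+P(U^2)+P(H).$$
This contradicts Proposition 6.1 and completes the proof of Theorem C. ∎

**Remark 6.2.** For any monomial order, $C(W_j)\subseteq D_j$. Equality holds for the lexicographic order, and we do not claim it for other orders. The two chains nevertheless have their strict inclusions in the same places.

* If $j<j_0$, then $C(W_j)=\Sigma$ by Theorem C(1).
* If $\deg m_j=1$, then $W_{j-1}=W_j$.
* In all remaining cases, projection of $X_j$ from $e_j$ is birational, and the two quadrics in Case I show that $X_j$ is not of minimal degree. Theorem B gives $C(W_{j-1})\ne C(W_j)$.
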